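\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cheeger--Buser Inequality for Hessian Eigenvalues]{A Cheeger--Buser Inequality for the Hessian Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a dimension-free geometric estimate for the first eigenvalue $\lambda_k(\Om)$ of the $k$-Hessian operator on a bounded, convex domain $\Om\subset\R^n$, for every $1\le k\le n$. Let $P_k(L)$ be the coefficient of $t^k$ in the Steiner polynomial of a convex body $L$, and let $h_k(\Om)$ be the infimum of $P_k(L)/|L|$ over convex bodies $L\subset\Om$. We prove that
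$$c^k\,h_k(\Om)^2\le\lambda_k(\Om)\le C^k\,h_k(\Om)^2,$$
where $c$ and $C$ are universal constants. Up to the values of the constants, the case $k=1$ consists of the inequalities of Cheeger and P\'olya, and the case $k=n$ is equivalent to the Bourgain--Milman and Blaschke--Santal\'o inequalities. The proof needs no convexity property of the eigenfunction. As applications, we obtain a comparison of optimal order between different Hessian eigenvalues, and dimension-free Faber--Krahn and reverse Faber--Krahn inequalities under a volume constraint.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{sec:intro}

Fix integers $n\ge2$ and $1\le k\le n$, and a bounded, convex domain $\Om\subset\R^n$. For a symmetric matrix $H$, write $\sigma_k(H)$ for the $k$-th elementary symmetric function of its eigenvalues. A $C^2$ function $u$ is \emph{$k$-convex} if $\sigma_j(D^2u)\ge0$ for $1\le j\le k$. In the $k$-Hessian eigenvalue problem one looks for a number $\lambda>0$ and a negative $k$-convex function $u$ with
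\begin{equation}\label{eigenproblem}
\begin{cases}
\sigma_k(D^2u)=\lambda(-u)^k & \quad\text{in }\Om,\\
u=0 & \quad\text{on }\partial\Om.
\end{cases}
\end{equation}
For $k=1$ this is the Dirichlet eigenvalue problem of the Laplacian. The Monge--Amp\`ere case $k=n$ was solved by Lions \cite{Lions} and Tso \cite{Tso}, and the remaining cases by Wang \cite{Wang}.

\begin{Theorem}[Wang '94]\label{Wang}
If $\Om$ is smooth and uniformly convex, there is exactly one $\lambda=\lambda_k(\Om)>0$ for which \eqref{eigenproblem} has a negative $k$-convex solution $u\in C^\infty(\Om)\cap C^{1,1}(\overline\Om)$. It does not increase when $\Om$ is enlarged, and
\begin{equation}\label{Rayleigh}
\lambda_k(\Om)=\inf_v\frac{\int_\Om(-v)\,\sigma_k(D^2v)}{\int_\Om(-v)^{k+1}},
\end{equation}
where $v$ ranges over the non-zero $k$-convex functions in $C^2(\overline\Om)$ that vanish on $\partial\Om$.
\end{Theorem}

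For a general bounded, convex domain, $\lambda_k(\Om)$ is the infimum of $\lambda_k(\Om')$ over smooth, uniformly convex $\Om'\subset\Om$. Since $\lambda_k(t\Om)=t^{-2k}\lambda_k(\Om)$, this is the unique continuous extension.

We study the problem of finding a geometric quantity comparable to $\lambda_k(\Om)^{1/k}$, with constants that depend on none of $n$, $k$ and $\Om$. The answer is classical at both ends of the range of $k$. For the Laplacian it is given by the Cheeger constant $h(\Om)$, the least ratio of perimeter to volume among subsets of $\Om$.

\begin{Theorem}[Cheeger '70, P\'olya '60]\label{CheegerPolya}
Every bounded, convex domain satisfies
$$\frac14\,h(\Om)^2\le\lambda_1(\Om)\le\frac{\pi^2}{4}\,h(\Om)^2.$$
\end{Theorem}

The lower bound is from \cite{Cheeger}. The upper bound is a Euclidean counterpart of Buser's inequality \cite{Buser}. It was observed by Parini \cite{Parini} and Brasco \cite{Brasco}, and it combines an estimate of P\'olya \cite{Polya}, extended to all dimensions in \cite{JooStacho}, with the convexity of the Cheeger set \cite{AlterCaselles}.

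For the Monge--Amp\`ere operator the answer is given by the volume. Indeed, place the Santal\'o point of $\Om$ at the origin, and let $\Om^\circ$ be the polar body. Comparing the eigenfunction with a cone, and using a cone as a test function, one finds
\begin{equation}\label{MAbounds}
\frac{|\Om^\circ|}{|\Om|}\le\lambda_n(\Om)\le4^n\,\frac{|\Om^\circ|}{|\Om|}.
\end{equation}
The Blaschke--Santal\'o and Bourgain--Milman inequalities then show that $\lambda_n(\Om)^{1/n}$ is comparable to $(\omega_n/|\Om|)^{2/n}$, where $\omega_n$ is the volume of the unit ball $B^n$. Sharp forms of this comparison are studied in \cite{BNT, Le, Gu}.

Much less is known for $2\le k\le n-1$. Gavitone \cite{Gavitone} proved a Faber--Krahn inequality under a quermassintegral constraint, for eigenfunctions with convex level sets. Della Pietra and Gavitone \cite{DPG} gave upper bounds in terms of quermassintegrals of $\Om$. Comparison with the John ellipsoid determines $\lambda_k(\Om)^{1/k}$ only up to a power of $n$. We know of no dimension-free two-sided estimate in this range.

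Our main result provides one. Define the numbers $P_j(L)$ of a convex body $L\subset\R^n$ by Steiner's formula
$$|L+tB^n|=\sum_{j=0}^nP_j(L)\,t^j.$$
Thus $P_0$ is the volume, $P_1$ is the perimeter, and $P_n=\omega_n$. For smooth $L$ and $j\ge1$ we have $P_j(L)=\frac1j\int_{\partial L}\sigma_{j-1}(\kappa)$, where $\kappa$ is the second fundamental form. The \emph{$k$-Cheeger constant} of $\Om$ is
\begin{equation}\label{defh}
h_k(\Om):=\inf\left\{\frac{P_k(L)}{|L|}:\ L\subset\Om\text{ is a convex body}\right\}.
\end{equation}
Then $h_1(\Om)=h(\Om)$ by \cite{AlterCaselles}, and $h_n(\Om)=\omega_n/|\Om|$.

\begin{Theorem}\label{MainTheorem}
There are universal constants $c,C>0$ such that, for all $1\le k\le n$ and every bounded, convex domain $\Om\subset\R^n$,
\begin{equation}\label{main}
c^k\,h_k(\Om)^2\le\lambda_k(\Om)\le C^k\,h_k(\Om)^2.
\end{equation}
One may take $C=10^4$ and $c=c_0/(\pi e^4)$, where $c_0$ is the constant in the Bourgain--Milman inequality \eqref{BM}.
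\end{Theorem}

Let us describe the proof. The quantity $\sigma_k(D^2u)$ is an average of Monge--Amp\`ere operators on $k$-dimensional planes, so we try to apply the two volume product inequalities on each plane. Each half of \eqref{main} meets an obstacle.

For the lower bound, the restrictions of the eigenfunction to planes need not be convex. Log-concavity of $-u$ is known for $k=1$ \cite{BrascampLieb}, for $k=2$ \cite{LiuMaXu, LMQS} and trivially for $k=n$, but it is not available otherwise. We replace $-\log(-u)$ by its convex envelope, in the manner of Alvarez, Lasry and Lions \cite{ALL}; envelopes are also used in \cite{LMQS}. The envelope satisfies a relaxed form of the equation (Lemma \ref{envelope}), and after integration the relaxation costs only a factor $2^k$ (Proposition \ref{energy}).

For the upper bound, P\'olya's test function depends on the Euclidean distance to the boundary. This cannot work for $k=n$, where the problem is affine invariant. We measure distance with the gauge of $L\cap rB^n$ instead, where $r$ is read off from the Steiner polynomial of $L$. The gradient of the resulting test function is the sum of a vector in a multiple of $L^\circ$ and a short vector. On a random plane, the first is controlled by the Blaschke--Santal\'o inequality and the second by a second moment estimate (Proposition \ref{upper}).

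Theorem \ref{MainTheorem} turns inequalities between quermassintegrals into inequalities between eigenvalues. We record three instances.

\begin{Corollary}\label{consequences}
There are universal constants $c,C>0$ such that the following hold for every bounded, convex domain $\Om\subset\R^n$.
\begin{itemize}
\item[(i)] If $1\le j\le k\le n$, then $k^2\lambda_k(\Om)^{1/k}\le Cj^2\lambda_j(\Om)^{1/j}$.
\item[(ii)] Let $F$ be a subspace of dimension $m\ge k$. If every section of $\Om$ parallel to $F$ has $m$-dimensional volume at most $1$, then $\lambda_k(\Om)^{1/k}\ge cm/k^2$.
\item[(iii)] If $|\Om|=1$, there is $S\in SL_n(\R)$ such that
$$c\,\frac{n}{k^2}\le\lambda_k(S\Om)^{1/k}\le C\,\frac n{k^2}\qquad\text{for all }1\le k\le n.$$
\end{itemize}
\end{Corollary}

Maclaurin's inequalities for $\sigma_k$ give (i) only with $k$ and $j$ in place of $k^2$ and $j^2$. Part (iii) shows that the squares are optimal. Taking $m=n$ in (ii), we see that balls minimize $\lambda_k^{1/k}$ among convex domains of given volume up to a universal factor, although for $k=n$ they are exact maximizers \cite{BNT}. Part (iii) extends the reverse Faber--Krahn inequality of Colbrook and Stepaniants \cite{CS} from the Laplacian to all Hessian operators. Their theorem is used in its proof and nowhere else.

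The constants in \eqref{main} must be exponential in $k$; see Remark \ref{exponential}. We do not determine their optimal values. In particular, our results do not settle the sharp questions in this area, such as Le's conjecture on the minimizers of $\lambda_n$ \cite{Le} or the Brunn--Minkowski inequality for $3\le k\le n-1$ \cite{LMQS}.

Section \ref{sec:prelim} collects the facts about convex bodies and Hessian operators that we need. Theorem \ref{MainTheorem} and Corollary \ref{consequences} are proved in Section \ref{sec:proof}.

\section{Background on Convex Bodies and Hessian Operators}\label{sec:prelim}

We write $|\cdot|$ for Lebesgue measure in the dimension indicated by the context; a point has $0$-dimensional measure $1$. The duplication formula for the Gamma function gives $j!\,\omega_j^2=(2\pi)^j\cdot\frac1\pi\int_0^\pi\sin^jt\,dt$. By Jensen's inequality, it follows that
\begin{equation}\label{omega}
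4^j\le j!\,\omega_j^2\le(2\pi)^j\qquad\text{for all }j\ge0.
\end{equation}

Our reference for mixed volumes $V(\cdot,\dots,\cdot)$ is \cite{Schneider}. We have $P_j(L)=\binom njV(L[n-j],B^n[j])$, so $P_j$ is continuous and increasing in $L$. The Aleksandrov--Fenchel inequality has the following standard consequences.

\begin{Theorem}[{Quermassintegral Inequalities; \cite[Chapter 7]{Schneider}}]\label{AF}
For a convex body $L\subset\R^n$, the sequences $P_j(L)$ and $j!\,P_j(L)$, $0\le j\le n$, are log-concave, and
$$P_j(L)\ge\binom nj\,\omega_n^{j/n}\,|L|^{1-j/n}.$$
\end{Theorem}

We also need both bounds on the volume product.

\begin{Theorem}[{Blaschke--Santal\'o and Bourgain--Milman; \cite{Schneider, BourgainMilman, Kuperberg}}]
There is a universal constant $c_0>0$ such that every convex body $D\subset\R^j$ with the origin in its interior satisfies
\begin{equation}\label{BM}
|D|\,|D^\circ|\ge c_0^j\,\omega_j^2.
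\end{equation}
If the centroid of $D$ is the origin, then
\begin{equation}\label{BS}
|D|\,|D^\circ|\le\omega_j^2.
\end{equation}
\end{Theorem}

It is convenient to parametrize planes by matrices. Given an $n\times j$ matrix $G$ of rank $j$, let $J_G=\sqrt{\det G^TG}$ and $N_G=\ker G^T$. Then, for $f\ge0$,
\begin{equation}\label{Fubini}
\int_{\R^n}f=J_G\int_{N_G}\int_{\R^j}f(z+Gy)\,dy\,dz.
\end{equation}
Let $\pi_G$ be the orthogonal projection onto $N_G$, and set
$$\Pi_G(L):=J_G\,|\pi_GL|.$$
When $j=0$ we interpret $\Pi_G(L)$ as $|L|$. The two identities in the next lemma are Gaussian forms of Kubota's formula and of the Crofton formula for Hessian measures \cite{ColesantiHug}.

\begin{Lemma}\label{Gaussian}
Let $G$ be an $n\times j$ matrix whose columns $g_1,\dots,g_j$ are independent standard Gaussian vectors.
\begin{itemize}
\item[(i)] For every convex body $L\subset\R^n$,
$$\E\,\Pi_G(L)=(2\pi)^{-j/2}j!\,P_j(L),\qquad\big(\E\,\Pi_G(L)^2\big)^{1/2}\le2^{-j}j!\,P_j(L).$$
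\item[(ii)] For every symmetric matrix $H\ge0$ and every $b\in\R^n$,
$$\E\det(G^THG)=j!\,\sigma_j(H),\qquad\E\big[|G^Tb|^2\det(G^THG)\big]\le3j|b|^2\,j!\,\sigma_j(H).$$
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), we use the representation
$$\Pi_G(L)=\frac{n!}{(n-j)!}\,V\big(L[n-j],[0,g_1],\dots,[0,g_j]\big).$$
The support function of the segment $[0,g_i]$ has expectation $(2\pi)^{-1/2}|\cdot|$. Averaging over $g_i$ therefore replaces this segment by $(2\pi)^{-1/2}B^n$, which proves the identity.

As a function of $g$, any mixed volume $V(K_1,\dots,K_{n-1},[0,g])$ has the form $\int|g\cdot\theta|\,d\mu(\theta)$ with $\mu\ge0$. By Minkowski's integral inequality, its Gaussian $L^2$ norm is at most $\sqrt{\pi/2}$ times its mean. Applying this to $g_1,\dots,g_j$ in turn gives $(\E\,\Pi_G(L)^2)^{1/2}\le(\pi/2)^{j/2}\,\E\,\Pi_G(L)$, as required.

For (ii), we may assume that $H$ is diagonal. The identity then follows from the Cauchy--Binet formula, because a $j\times j$ Gaussian determinant has second moment $j!$. With the other columns fixed, the Gram determinant $\det(G^THG)$ is a non-negative quadratic form $\la Qg_i,g_i\ra$, and
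$$\E\big[(g_i\cdot b)^2\la Qg_i,g_i\ra\big]=|b|^2\operatorname{tr}Q+2\la Qb,b\ra\le3|b|^2\,\E\la Qg_i,g_i\ra.$$
Summing over $i$ completes the proof.
\end{proof}

The next lemma bounds the projections of a polar body. It is proved by averaging parallel sections, in the spirit of Spingarn's inequality \cite{Spingarn}.

\begin{Lemma}\label{polar}
If $L\subset\R^n$ is a convex body with centroid at the origin and $G$ is an $n\times j$ matrix of rank $j$, then
$$|G^TL^\circ|\le\omega_j^2\,\frac{\Pi_G(L)}{|L|}.$$
\end{Lemma}

\begin{proof}
The case $j=0$ is trivial. For $j\ge1$ and $z\in\pi_GL$, let $L_z=\{y\in\R^j:z+Gy\in L\}$, and let $c_z$ be its centroid. Note that $G^TL^\circ=(L_0)^\circ$. By \eqref{Fubini}, the function $J_G|L_z|/|L|$ is a probability density on $\pi_GL$. Let $Z$ be a random point with this density. Since $L$ is centered, $\E Z=0$ and $\E c_Z=0$.

Write $s_D$ for the support function of a set $D$. For each $\theta\in\R^j$ the function $z\mapsto s_{L_z}(\theta)$ is concave, so
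$$s_{L_0}(\theta)\ge\E\,s_{L_Z}(\theta)=\E\,s_{L_Z-c_Z}(\theta).$$
The expression $|D^\circ|=\frac1j\int_{S^{j-1}}s_D^{-j}$ is convex and decreasing in $s_D$. Jensen's inequality and \eqref{BS} now give
$$|(L_0)^\circ|\le\E\,|(L_Z-c_Z)^\circ|\le\omega_j^2\,\E\frac1{|L_Z|}=\omega_j^2\,\frac{J_G|\pi_GL|}{|L|}.\qedhere$$
\end{proof}

We turn to the operator $\sigma_k$. Let $T(H)$ be the matrix with entries $\partial\sigma_k(H)/\partial H_{ij}$. It is non-negative when $H\ge0$. Since $\sigma_k$ is affine along matrices of rank one,
\begin{equation}\label{rankone}
\sigma_k(H-q\otimes q)=\sigma_k(H)-\la T(H)q,q\ra.
\end{equation}
For smooth $\phi$ we have $k\,\sigma_k(D^2\phi)=\operatorname{div}(T(D^2\phi)\nabla\phi)$; see \cite{Reilly}. By mollification,
\begin{equation}\label{parts}
k\int\sigma_k(D^2\phi)\,\eta=-\int\la T(D^2\phi)\nabla\phi,\nabla\eta\ra
\end{equation}
for all $\phi\in C^{1,1}_{loc}(\Om)$ and $\eta\in C^1_c(\Om)$.

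We use the following fact from the theory of hyperbolic polynomials. Here $\partial_E$ denotes the derivative in the direction of a symmetric matrix $E$.

\begin{Theorem}[{Concavity of Quotients; \cite{Garding}, \cite[\S\S3--4]{BGLS}}]\label{hyperbolic}
Let $E_1,\dots,E_m$ be positive-definite $n\times n$ matrices with $1\le m\le n$, and let $R=\partial_{E_1}\cdots\partial_{E_{m-1}}\det$. Then $R/\partial_{E_m}R$ is concave on the cone of positive-definite matrices.
\end{Theorem}

Indeed, $R$ is hyperbolic with respect to $E_m$, and its hyperbolicity cone contains all positive-definite matrices. The quotient is the concave symmetric function $(\sum\mu_i^{-1})^{-1}$ of the associated eigenvalues $\mu_i$, and such functions are concave in the matrix.

\begin{Lemma}\label{concavity}
For every $q\in\R^n$, the functions
$$f(A)=\sigma_k(A^{-1})^{-1/k},\qquad g(A)=\frac{\la T(A^{-1})q,q\ra}{\sigma_k(A^{-1})}$$
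are concave and non-decreasing on the cone of positive-definite matrices.
\end{Lemma}

\begin{proof}
Since $\sigma_k(A^{-1})\det A=\sigma_{n-k}(A)$, the function $f$ is the geometric mean of the quotients $\sigma_j/\sigma_{j-1}$, $n-k<j\le n$. These are concave by Theorem \ref{hyperbolic}, and hence so is $f$.

To treat $g$, we may assume $q=e_1$. Let $I'=I-e_1\otimes e_1$ and
$$R=\frac1{(k-1)!}\,\partial_{I'}^{\,k-1}\det.$$
Then $R(A)$ is the sum of the principal minors of $A$ of order $n-k+1$ that contain the first index. Jacobi's identity for complementary minors gives $R(A)=T(A^{-1})_{11}\det A$. Next, $\frac1k\partial_{I'}R$ is the sum of the principal minors of order $n-k$ that contain the first index, and $\partial_{e_1\otimes e_1}R$ is the sum of those that do not. Thus $\partial_ER=\sigma_{n-k}$ for $E=\frac1kI'+e_1\otimes e_1$, and so $g=R/\partial_ER$. Applying Theorem \ref{hyperbolic} with $I'+\varepsilon I$ in place of $I'$ and letting $\varepsilon\to0$, we see that $g$ is concave.

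Finally, a non-negative concave function on a half-line is non-decreasing. Applied to the half-lines $\{A+tH:t\ge0\}$ with $H\ge0$, this proves the monotonicity.
\end{proof}

\section{Proof of Theorem \ref{MainTheorem}}\label{sec:proof}

We start with the lower bound. Until the end of the proof of Proposition \ref{lower}, the domain $\Om$ is smooth and uniformly convex, $\lambda=\lambda_k(\Om)$, and $u$ is the eigenfunction of Theorem \ref{Wang}. The function $w=-\log(-u)$ is smooth, bounded below, and tends to $+\infty$ at $\partial\Om$. Since $D^2u=(-u)(D^2w-\nabla w\otimes\nabla w)$, equations \eqref{eigenproblem} and \eqref{rankone} give
\begin{equation}\label{weq}
\sigma_k(D^2w)=\lambda+\la T(D^2w)\nabla w,\nabla w\ra.
\end{equation}
Let $\phi$ be the convex envelope of $w$ in $\Om$. The regularity statement in the next lemma is well known (see \cite{KK}); we include the short argument.

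\begin{Lemma}\label{envelope}
The function $\phi$ belongs to $C^{1,1}_{loc}(\Om)$ and tends to $+\infty$ at $\partial\Om$. Almost everywhere in $\Om$,
\begin{equation}\label{relaxed}
\sigma_k(D^2\phi)\le\lambda^{\frac1k}\,\sigma_k(D^2\phi)^{\frac{k-1}k}+\la T(D^2\phi)\nabla\phi,\nabla\phi\ra,
\end{equation}
where the first term on the right is read as $\lambda$ if $k=1$.
\end{Lemma}

\begin{proof}
By Carath\'eodory's theorem, $\phi(x)$ is the infimum of $\sum t_iw(x_i)$ over convex combinations $x=\sum t_ix_i$ of at most $n+1$ points of $\Om$. Along any sequence of combinations on which this sum is bounded, a point whose weight stays away from zero remains in a compact subset of $\Om$. It follows that the infimum is attained, and that $\phi\to+\infty$ at $\partial\Om$.

Fix $x\in\Om$ and an optimal combination with all $t_i>0$. Let $\ell$ be an affine function supporting $\phi$ at $x$, with gradient $q$. Then $w-\ell\ge0$ and $\sum t_i(w-\ell)(x_i)=0$. Therefore
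$$w(x_i)=\ell(x_i),\qquad\nabla w(x_i)=q,\qquad H_i:=D^2w(x_i)\ge0.$$
For any matrices $Q_i$ with $\sum t_iQ_i=I$, and for small $z$, we have
\begin{equation}\label{compare}
\phi(x+z)\le\sum t_i\,w(x_i+Q_iz).
\end{equation}
When $x$ ranges over a compact subset of $\Om$, the values $w(x_i)=\ell(x_i)$ are bounded, so the $x_i$ also range over a compact subset. Taking $Q_i=I$, we obtain $0\le(\phi-\ell)(x+z)\le C|z|^2$ locally uniformly in $x$. Hence $\phi\in C^{1,1}_{loc}(\Om)$ and $q=\nabla\phi(x)$.

For $H\ge0$ with $\sigma_k(H)>0$, define
$$\Phi(H):=\left(\frac\lambda{\sigma_k(H)}\right)^{1/k}+\frac{\la T(H)q,q\ra}{\sigma_k(H)}.$$
By \eqref{weq} we have $0<\lambda/\sigma_k(H_i)\le1$, and so
$$\Phi(H_i)\ge\frac{\lambda+\la T(H_i)q,q\ra}{\sigma_k(H_i)}=1.$$

Now suppose that $\phi$ is twice differentiable at $x$, and put $H=D^2\phi(x)$. We may assume $\sigma_k(H)>0$, since otherwise \eqref{relaxed} is trivial. For $\varepsilon>0$, let
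$$H^\varepsilon=\Big(\sum t_i(H_i+\varepsilon I)^{-1}\Big)^{-1},\qquad Q_i=(H_i+\varepsilon I)^{-1}H^\varepsilon.$$
Expanding \eqref{compare} to second order gives
$$H\le\sum t_iQ_i^T(H_i+\varepsilon I)Q_i=H^\varepsilon.$$
By Lemma \ref{concavity}, the function $A\mapsto\Phi(A^{-1})$ is concave and non-decreasing. For $0<\delta<1$ the matrix $(1-\delta)H+\delta H^\varepsilon$ is positive-definite and at most $H^\varepsilon$. Consequently,
$$\Phi\big((1-\delta)H+\delta H^\varepsilon\big)\ge\Phi(H^\varepsilon)\ge\sum t_i\,\Phi(H_i+\varepsilon I).$$
Letting $\delta\to0$ and then $\varepsilon\to0$ yields $\Phi(H)\ge1$, which is \eqref{relaxed}.
\end{proof}

We integrate \eqref{relaxed} against the log-concave function $\rho:=e^{-2k\phi}$, extended by zero outside $\Om$.

\begin{Proposition}\label{energy}
We have $\displaystyle\int_\Om\sigma_k(D^2\phi)\,\rho\le2^k\lambda\int_\Om\rho$.
\end{Proposition}

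\begin{proof}
For $s>\min\phi$, let $\gamma(t)=(e^{-t}-e^{-s})_+^{2k}$ and $\eta=\gamma(\phi)$. Then $\eta\in C^1_c(\Om)$ and $-\gamma'\ge2k\gamma$. Put $X=\int\sigma_k(D^2\phi)\,\eta$, which is finite. Since $T(D^2\phi)\ge0$, identity \eqref{parts} gives
$$\int\la T(D^2\phi)\nabla\phi,\nabla\phi\ra\,\eta\le-\frac1{2k}\int\la T(D^2\phi)\nabla\phi,\nabla\eta\ra=\frac X2.$$
Multiplying \eqref{relaxed} by $\eta$ and using H\"older's inequality, we find
$$X\le\lambda^{\frac1k}X^{\frac{k-1}k}\Big(\int\eta\Big)^{\frac1k}+\frac X2.$$
Thus $X\le2^k\lambda\int\eta$. The claim follows by monotone convergence as $s\to\infty$.
\end{proof}

Since $\phi$ is convex, the same integral can be bounded from below one plane at a time.

\begin{Proposition}\label{lower}
We have $\displaystyle\int_\Om\sigma_k(D^2\phi)\,\rho\ge\Big(\frac{2c_0}{\pi e^4}\Big)^kh_k(\Om)^2\int_\Om\rho$.
\end{Proposition}

\begin{proof}
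Fix an $n\times k$ matrix $G$ of rank $k$ and a point $z\in\pi_G\Om$. The function $\varphi(y)=\phi(z+Gy)$ is convex and locally $C^{1,1}$ on a bounded, convex domain in $\R^k$, and it tends to $+\infty$ at the boundary. Let $y_0$ be a minimum point, and set
$$I_{G,z}=\int e^{-2k\varphi}\det D^2\varphi,\qquad Z_{G,z}=\int e^{-2k\varphi},\qquad M_{G,z}=e^{-2k\varphi(y_0)}.$$

Consider the convex body $D=\{\varphi\le\varphi(y_0)+1\}$. If $p$ is in the interior of $(D-y_0)^\circ$, then $\varphi(y)-p\cdot(y-y_0)$ is larger on $\partial D$ than at $y_0$. It therefore has an interior minimum, and $p\in\nabla\varphi(D)$. By the area formula, $\int_D\det D^2\varphi\ge|(D-y_0)^\circ|$. Restricting both integrals to $D$ and using \eqref{BM}, we obtain
\begin{equation}\label{slice}
I_{G,z}\,Z_{G,z}\ge e^{-4k}M_{G,z}^2\,|(D-y_0)^\circ|\,|D|\ge(c_0e^{-4})^k\omega_k^2\,M_{G,z}^2.
\end{equation}

Now let $G$ be Gaussian. By \eqref{Fubini} and Lemma \ref{Gaussian}(ii),
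$$\E\Big[J_G\int I_{G,z}\,dz\Big]=k!\int_\Om\sigma_k(D^2\phi)\,\rho,\qquad\E\Big[J_G\int Z_{G,z}\,dz\Big]=\int_\Om\rho.$$
For $0<t<\max\rho$, the set $L^t=\{\rho\ge t\}$ is a convex body in $\Om$, and $M_{G,z}\ge t$ exactly when $z\in\pi_GL^t$. Hence Lemma \ref{Gaussian}(i) and \eqref{defh} give
\begin{align*}
\E\Big[J_G\int M_{G,z}\,dz\Big]&=\int_0^{\max\rho}\E\,\Pi_G(L^t)\,dt=\frac{k!}{(2\pi)^{k/2}}\int_0^{\max\rho}P_k(L^t)\,dt\\
&\ge\frac{k!}{(2\pi)^{k/2}}\,h_k(\Om)\int_\Om\rho.
\end{align*}
We take square roots in \eqref{slice}, integrate against $J_G\,dz$, take expectations, and apply the Cauchy--Schwarz inequality. The result is
$$k!\int_\Om\sigma_k(D^2\phi)\,\rho\cdot\int_\Om\rho\ge(c_0e^{-4})^k\,\omega_k^2\,\frac{(k!)^2}{(2\pi)^k}\,h_k(\Om)^2\Big(\int_\Om\rho\Big)^2.$$
Since $k!\,\omega_k^2\ge4^k$ by \eqref{omega}, the proposition follows.
\end{proof}

The upper bound rests on an estimate for the Hessian mass of a convex function whose gradient is constrained.

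\begin{Proposition}\label{upper}
Let $L\subset\R^n$ be a convex body with centroid at the origin, and let $r>0$. Suppose $v$ is a convex $C^2$ function on the interior of a convex body $U$, and that $\nabla v$ takes values in $4L^\circ+\frac4rB^n$. Then
$$\int_U\sigma_k(D^2v)\le2\cdot45^k\,\frac{P_k(U)}{|L|}\sum_{j=0}^k\binom kj\pi^j\,r^{j-k}P_j(L).$$
\end{Proposition}

\begin{proof}
Let $G$ be an $n\times k$ Gaussian matrix, and define the convex body
$$D_G:=4\,G^TL^\circ+\frac{10\sqrt k}r\,B^k\subset\R^k.$$
Fix $x$, put $H=D^2v(x)$, and write $\nabla v(x)=a+b$ with $a\in4L^\circ$ and $|b|\le4/r$. If $G^T\nabla v(x)\notin D_G$, then $|G^Tb|^2>100k/r^2$. By Lemma \ref{Gaussian}(ii) and Markov's inequality,
$$\E\big[\det(G^THG)\,\mathbf 1_{\{G^T\nabla v(x)\notin D_G\}}\big]\le\frac{48}{100}\,k!\,\sigma_k(H).$$
Therefore
$$k!\int_U\sigma_k(D^2v)\le2\,\E\int_U\det(G^TD^2v\,G)\,\mathbf 1_{\{G^T\nabla v\in D_G\}}.$$
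For fixed $G$ and $z$, the map $y\mapsto G^T\nabla v(z+Gy)$ is the gradient of a convex function. It is thus injective on the set where its Jacobian $\det(G^TD^2v\,G)$ is positive. The change of variables formula and \eqref{Fubini} give
\begin{equation}\label{massbound}
k!\int_U\sigma_k(D^2v)\le2\,\E\big[\Pi_G(U)\,|D_G|\big].
\end{equation}

To estimate $|D_G|$, we replace the ball by cubes. The unit lattice cubes that meet $\sqrt kB^k$ lie in $2\sqrt kB^k$. By \eqref{omega} and $k!\ge(k/e)^k$, their number is at most $\omega_k(4k)^{k/2}\le(8\pi e)^{k/2}\le9^k$. Moreover, every convex body $D\subset\R^k$ satisfies
$$\big|D+[0,t]^k\big|=\sum_{S\subset\{1,\dots,k\}}t^{k-|S|}\,|D_S|,$$
where $D_S$ is the projection of $D$ onto the coordinates in $S$, and $|S|$ is the cardinality of $S$. This follows by adding the $k$ edges of the cube one at a time. For $D=G^TL^\circ$ we have $D_S=G_S^TL^\circ$, where $G_S$ consists of the columns of $G$ indexed by $S$. Using Lemma \ref{polar}, we conclude that
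$$|D_G|\le9^k\,\big|4G^TL^\circ+[0,10/r]^k\big|\le90^k\sum_Sr^{|S|-k}\,\omega_{|S|}^2\,\frac{\Pi_{G_S}(L)}{|L|}.$$
If $|S|=j$, then the Cauchy--Schwarz inequality, Lemma \ref{Gaussian}(i) and \eqref{omega} yield
$$\omega_j^2\,\E\big[\Pi_G(U)\,\Pi_{G_S}(L)\big]\le2^{-k-j}\,k!\,j!\,\omega_j^2\,P_k(U)P_j(L)\le2^{-k}k!\,\pi^jP_k(U)P_j(L).$$
Substituting the last two estimates into \eqref{massbound} proves the proposition.
\end{proof}

We can now assemble the two halves of the main theorem.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
If $\Om$ is smooth and uniformly convex, Propositions \ref{energy} and \ref{lower} give
$$\lambda_k(\Om)\ge\Big(\frac{c_0}{\pi e^4}\Big)^kh_k(\Om)^2.$$
The lower bound for general $\Om$ follows, since $h_k(\Om')\ge h_k(\Om)$ whenever $\Om'\subset\Om$.

For the upper bound, it suffices to prove that
\begin{equation}\label{Polyak}
\lambda_k(\operatorname{int}L)\le10^{4k}\left(\frac{P_k(L)}{|L|}\right)^2
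\end{equation}
for every smooth, uniformly convex body $L$. Indeed, $\lambda_k$ is monotone, and by continuity such bodies suffice in \eqref{defh}. Translate $L$ so that its centroid is the origin, abbreviate $P_j=P_j(L)$, and set
$$r:=\frac{P_{k-1}}{2P_k}.$$
By Theorem \ref{AF} the ratios $P_{j-1}/P_j$ are non-decreasing in $j$. Hence
\begin{equation}\label{geometric}
P_j\le(2r)^{k-j}P_k\qquad\text{for all }0\le j\le n.
\end{equation}

Choose a smooth, uniformly convex body $M$ with $\frac12(L\cap rB^n)\subset M\subset L\cap rB^n$. The body $U:=L+M$ is smooth and uniformly convex, and it lies in both $2L$ and $L+rB^n$. Steiner's formula and \eqref{geometric} give
\begin{equation}\label{PU}
P_k(U)\le P_k(L+rB^n)=\sum_{j=k}^n\binom jkr^{j-k}P_j\le P_k\sum_{j\ge k}\binom jk2^{k-j}=2^{k+1}P_k.
\end{equation}

The function $d(x):=\min\{t\ge0:x\in L+tM\}$ is convex. It is smooth outside $L$, and there $\nabla d\in M^\circ$. Fix a smooth convex function $\chi$ on $[0,1]$ that vanishes near $0$ and satisfies $\chi(1)=1$ and $0\le\chi'\le2$. Then
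$$v:=\chi(d)-1$$
is smooth and convex on $U$, takes values in $[-1,0]$, equals $-1$ on $L$, and vanishes on $\partial U$. Its gradient lies in
$$2M^\circ\subset4(L\cap rB^n)^\circ\subset4L^\circ+\frac4rB^n.$$
By Proposition \ref{upper}, \eqref{geometric} and \eqref{PU},
$$\int_U\sigma_k(D^2v)\le2\cdot45^k\cdot2^{k+1}(2+\pi)^k\,\frac{P_k^2}{|L|}\le4\cdot463^k\,\frac{P_k^2}{|L|}.$$
We also have $\int_U(-v)^{k+1}\ge|L|$. Using $U\subset2L$ and then \eqref{Rayleigh}, we arrive at
$$\lambda_k(\operatorname{int}L)\le4^k\lambda_k(\operatorname{int}U)\le4^{k+1}\cdot463^k\,\frac{P_k^2}{|L|^2}.$$
Since $4^{k+1}\cdot463^k\le10^{4k}$, this proves \eqref{Polyak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
(i) For a convex body $L\subset\Om$, the sequence $a_i=i!\,P_i(L)/|L|$ is log-concave and $a_0=1$. Hence $a_k^{1/k}\le a_j^{1/j}$. Since $i/e\le(i!)^{1/i}\le i$, taking the infimum over $L$ gives
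$$k\,h_k(\Om)^{1/k}\le e\,j\,h_j(\Om)^{1/j}.$$
Now apply Theorem \ref{MainTheorem} to both sides.

(ii) Let $L\subset\Om$ be a convex body, and put $L_z=L\cap(z+F)$ for $z$ in the projection of $L$ onto $F^\perp$. By monotonicity of mixed volumes, $P_k(L)$ is at least the coefficient of $t^k$ in
$$|L+t(B^n\cap F)|=\int|L_z+t(B^n\cap F)|\,dz.$$
Applying Theorem \ref{AF} in dimension $m$ and using $|L_z|\le1$, we get
$$P_k(L)\ge\binom mk\omega_m^{k/m}\int|L_z|^{1-k/m}\,dz\ge\binom mk\omega_m^{k/m}\,|L|.$$
Since $\binom mk\ge(m/k)^k$ and $\omega_m^{1/m}\ge2/\sqrt m$, it follows that $h_k(\Om)^{2/k}\ge4m/k^2$. Theorem \ref{MainTheorem} gives the claim.

(iii) By \cite[Theorem 1.1]{CS}, there is a universal constant $C$ such that every bounded, convex domain $\Om\subset\R^n$ admits $S\in SL_n(\R)$ with $\lambda_1(S\Om)\,|\Om|^{2/n}\le Cn$. The upper bound follows from (i) with $j=1$, and the lower bound from (ii) with $m=n$.
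\end{proof}

\begin{Remark}\label{exponential}
The ratio $\lambda_k/h_k^2$ can vary by a factor exponential in $k$. Take $k=n$. On the unit ball, $h_n=1$ and the eigenfunction is a radial convex function $u(s)$, so $|u(s)|\le(1-s)u'(1)$. Integrating the equation gives
$$u'(1)^n=n\lambda_n\int_0^1|u(s)|^ns^{n-1}\,ds\le\lambda_n\,u'(1)^n\binom{2n}n^{-1}.$$
Thus $\lambda_n/h_n^2\ge\binom{2n}n=(4-o(1))^n$. For a cube, \eqref{MAbounds} gives $\lambda_n/h_n^2\le16^n/(n!\,\omega_n^2)=(8/\pi+o(1))^n$.
\end{Remark}

\end{document}
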